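\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\noindent\textbf{Proof:}}{\hfill$\blacksquare$\medskip}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\epsilon}

\title{Reconstruction for the Potts Model with Many States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Potts model is the basic example of a broadcast process whose reconstruction threshold is not the Kesten--Stigum bound. We locate its threshold on the $d$-ary tree when the number of states $q$ is large. For fixed $d$, Mossel showed that the critical eigenvalue tends to $1/d$, and a criterion of Gu and Polyanskiy shows that it is at least $d^{-1}[1+(1-o(1))\log d/\log q]$. We prove that it equals $d^{-1}[1+(\kappa+o(1))\log d/\log q]$, where $\kappa\approx2.54$ is defined by a Bessel integral. When $d$ is a power of $q$ we find the phase boundary, which passes through the core thresholds of random graphs. At every fixed positive temperature, ferromagnetic or antiferromagnetic, we find the first three terms of the critical degree.
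\end{abstract}

\section{Introduction}

How much the spins far down a tree reveal about the spin at its root is a question in phylogenetics, information theory and the physics of glasses. The $q$-state Potts model is its standard test case. For $q\ge5$ the threshold is not given by the second eigenvalue and no formula for it is known, so the natural problem is to find its asymptotics for large $q$. Sly \cite{Sly09} did this for proper colourings, that is, for the antiferromagnet at zero temperature.

We adapt his method to the ferromagnet and to positive temperatures. The answer depends on how the degree $d$ compares with $q$. For $d=q^{o(1)}$ only the leading term of the threshold was known, and we find the exact first correction. For $d=q^\gamma$ with $0<\gamma<1$ the leading constant was unknown, and we identify the phase boundary. At fixed temperature, where $d$ has order $q\log q$, we obtain three terms.

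\subsection{Definitions}

Let every vertex of an infinite tree with root $\rho$ have $d\ge2$ children. The root receives a uniform spin $\sigma_\rho\in\{1,\dots,q\}$. Given that a vertex has spin $i$, its children independently take spin $j$ with probability
\[
M_{ij}=\lambda 1_{i=j}+\frac{1-\lambda}q,\qquad -\frac1{q-1}\le\lambda\le1 .
\]
The model is ferromagnetic if $\lambda>0$ and antiferromagnetic if $\lambda<0$. Proper colourings are the case $\lambda=-1/(q-1)$. Write $\sigma(n)$ for the spins at level $n$.

\begin{definition}
The model has \emph{non-reconstruction} if the total variation distance between the laws of $\sigma(n)$ given $\sigma_\rho=1$ and given $\sigma_\rho=2$ tends to $0$. Otherwise it has \emph{reconstruction}.
\end{definition}

Reconstruction is monotone in $d$. It is also monotone in $|\lambda|$ for each sign of $\lambda$. Indeed, for $0\le s\le1$ the leaves for $s\lambda$ can be simulated from those for $\lambda$: simulate within the subtree of each child, and then with probability $1-s$ replace its leaves by an independent sample. We write $\lambda_c(d,q)$ for the infimum of the $\lambda>0$ with reconstruction, and $d_c(q,\lambda)$ for the least $d$ with reconstruction. Logarithms are natural, and
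\[
L=\log q,\qquad \psi(x)=(1+x)\log(1+x)-x\quad(x\ge-1).
\]

\subsection{Background}

Reconstruction holds when $d\lambda^2>1$, by Kesten and Stigum \cite{KS}. This bound is sharp for $q=2$; see the survey \cite{Mossel04}. It is sharp at large degree for $q=3,4$ \cite{Sly11,MSS}, and recent preprints \cite{OpenAI} prove it sharp at every degree for $q=3$ and for the ferromagnet with $q=4$. For $q\ge5$ it is not sharp \cite{Sly11}, as predicted by M\'ezard and Montanari \cite{MM}.

For large $q$ the case of colourings is well understood. Sly \cite{Sly09} showed that the critical degree is $q[\log q+\log\log q+O(1)]$, and the bounded term is studied in \cite{SZ,BS}. Less is known for other $\lambda$. A percolation argument rules out reconstruction when $0\le d\lambda\le1$. Mossel \cite{Mossel01} proved that it holds for fixed $d$ and $\lambda$ with $d\lambda>1$ once $q$ is large, so $\lambda_c(d,q)\to1/d$. Non-reconstruction criteria were given by Mossel and Peres \cite{MP}, by Formentin and K\"ulske \cite{FK}, and by Gu and Polyanskiy \cite{GP}. The last uses contraction of relative entropy and is the strongest that we know of for large $q$. It gives non-reconstruction for $d\lambda\le1+(1-o(1))\log d/\log q$ when $d=q^{o(1)}$, and for $d\lambda\le1/(1-\gamma)-o(1)$ when $d=q^\gamma$. We will see that neither bound is sharp in general. Lee \cite{Lee} studies the robust version of the problem for growing alphabets.

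To state the first result, let $J_1$ be the Bessel function of order one, and for $|b|<1$ put
\[
f_b(s)=\sqrt{1-b^2}\;e^{bs}\,\frac{J_1(s\sqrt{1-b^2})}{s},\qquad
\kappa=\inf\Big\{x>0:\int_0^xf_b(s)\,ds=1+b\text{ for some }|b|<1\Big\}.
\]
We prove that $2\le\kappa<3$. Numerical integration, which the proofs do not use, gives $\kappa\approx2.54$, attained near $b=0.32$.

\begin{theorem}\label{t:small}
If $q\to\infty$ and $\log d=o(\log q)$, in particular if $d\ge2$ is fixed, then
\[
\lambda_c(d,q)=\frac1d\Big[1+(\kappa+o(1))\frac{\log d}{\log q}\Big].
\]
\end{theorem}

For the second result consider the equation
\begin{equation}\label{e:rde}
w\stackrel d=\min\Big\{1,\ \sum_{j=1}^{N}(w_j-\gamma)^+\Big\}
\end{equation}
for a law on $[0,1]$, where $N$ is Poisson$(c)$ and the $w_j$ are independent copies of $w$, independent of $N$. Let $\gamma^*(c)$ be the supremum of the $\gamma\in(0,1)$ for which there is a solution other than $w=0$, with $\sup\emptyset=0$.

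\begin{theorem}\label{t:poly}
Suppose that $q\to\infty$, $\log d/\log q\to\gamma\in(0,1)$ and $d\lambda\to c\in(0,\infty)$. For large $q$ the model has reconstruction if $\gamma<\gamma^*(c)$. It has non-reconstruction if $w=0$ is the only solution of \eqref{e:rde}, and in particular if $\gamma>\gamma^*(c)$.
\end{theorem}

When $\gamma=1-1/m$ for an integer $m\ge2$, iterating \eqref{e:rde} from $w=1$ reduces to the map $p\mapsto P(\mathrm{Poisson}(cp)\ge m)$. So a nonzero solution exists exactly when $c$ is at least the threshold for the $(m+1)$-core of a random graph \cite{PSW}. For example, at $d=\sqrt q$ we obtain non-reconstruction up to $d\lambda\approx3.351$, where the entropy criterion stops at $2$.

\begin{theorem}\label{t:large}
Let $q\to\infty$ and $\lambda\ne0$.

(a) If $|\lambda|\le q^{-1+o(1)}$, then $d_c(q,\lambda)=(1+o(1))\,qL/\psi((q-1)\lambda)$.

(b) If $\theta=q\lambda$ stays in a compact subset of $(-1,\infty)$, then
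\[
d_c(q,\lambda)=\frac q{\psi(\theta)}\bigg[L+\sqrt{vL\Big(\log\frac L{2\pi v}+2+o(1)\Big)}\,\bigg],
\qquad v=\frac{(1+\theta)\log^2(1+\theta)}{\psi(\theta)} .
\]
\end{theorem}

The lower bound in (a) is in essence that of \cite{GP}. We include it so that the three theorems together cover every scale of $d$ and both signs of $\lambda$.

The plan of the proofs comes from \cite{Sly09}. One follows only the posterior probability of the true spin, removes the other $q-1$ coordinates by exchangeability, and uses a separate contraction once the posterior is nearly uniform. In \cite{Sly09} exchangeability bounds the mean of this probability. We use it to control the whole distribution.

Some other ingredients are also borrowed. Lemma \ref{l:swap}(a) is the change of measure used in converses to coding theorems \cite{VH}, and Theorem \ref{t:large}(b) rests on the same normal approximation as \cite{PPV}. After a change of variables, \eqref{e:rde} is Hajek's load balancing equation \cite{Hajek,AS}. Without the truncation at $1$ it is a recursion of the type introduced by Derrida and Retaux \cite{DR}. Equation \eqref{e:ode} below is a stationary form of their continuum equation, and we do not claim its Bessel solution as new.

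\subsection{Applications to Statistical Physics}

At inverse temperature $\beta$ the Potts model has $\lambda=(e^\beta-1)/(e^\beta+q-1)$. Its free Gibbs measure on the tree is extremal exactly when there is non-reconstruction \cite{Mossel04}. For fixed $d$, Theorem \ref{t:small} shows that extremality is lost at
\[
\beta=\log\frac q{d-1}+(\kappa+o(1))\,\frac{d}{d-1}\,\frac{\log d}{\log q}.
\]
For fixed $\beta\neq0$ of either sign, Theorem \ref{t:large}(b) applies with $\theta=e^\beta-1+O(1/q)$. In the cavity method the resulting degree is identified with the dynamical transition of the Potts glass \cite{MM}.

Theorem \ref{t:large}(b) also allows $\theta\to0$, in which case $v\to2$. Sly \cite{Sly11} proved that for $q\ge5$ the quantity $d\lambda_c(d,q)^2$ has a limit as $d\to\infty$. It follows that this limit equals $\frac2q\big[L+\sqrt{2L(\log(L/4\pi)+2+o(1))}\,\big]$.

\subsection{Open Problems}

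The function $\gamma^*$ is nondecreasing, but we have not shown that it is strictly increasing. Theorem \ref{t:poly} gives the critical exponent for every $c$. It gives the limit of $d\lambda_c$ for every $\gamma$ except the at most countably many values at which $\gamma^*$ might be flat. We expect that there are none. It would also be interesting to follow the second term of Theorem \ref{t:large}(b) into the term $\log\log q$ for colourings as $\theta\to-1$.

\section{Proofs}

For $w\in\mathbb R^q$ write $\av w=q^{-1}\sum_iw_i$. Products and powers of vectors are taken coordinatewise. We use $P,E$ when the root is uniform and $P_1,E_1$ when $\sigma_\rho=1$. Let
\[
r_i(n)=q\,P(\sigma_\rho=i\mid\sigma(n)).
\]
By the Markov property this is a bounded reverse martingale. It has a limit $r(\infty)$, and non-reconstruction means that $r(\infty)=(1,\dots,1)$ almost surely.

Fix $n\le\infty$ and write $r=r(n)$. Under $P$ the vector $r$ is exchangeable with $\av r=1$, and Bayes' rule gives $E_1F(r)=E[r_1F(r)]$. Under $P_1$ we study the single coordinate
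\[
R=r_1,\qquad X=R/q\in[0,1],\qquad u=(\log R)^+/L\in[0,1].
\]
Here $X$ is the variable $X^+$ of \cite{Sly09}. A prime on these quantities refers to level $n+1$, with $\infty+1=\infty$.

Let $r^j$ be the depth $n$ vector of the subtree of the $j$th child of the root, and put
\[
y^j=1-\lambda+\lambda r^j,\qquad Y_j=y^j_1,\qquad Z=\prod_{j=1}^dy^j,\qquad S=\frac1q\sum_{i\ge2}Z_i,\qquad \bar Z=\av Z=\frac{Z_1}q+S .
\]
Let $Q$ be the law under which the children receive independent uniform spins. Given $\sigma_\rho=i$, the leaves have density $Z_i$ with respect to $Q$. Hence under $P$ they have density $\bar Z$, and
\begin{equation}\label{e:rec}
r'=Z/\bar Z,\qquad \frac1{R'}=\frac1q+\frac S{Z_1}.
\end{equation}
For the vectors $r^j$ these facts pass to $n=\infty$ by bounded convergence. Under $P_1$ the $y^j$ are independent, and $E_1F(y^j)=E[y_1F(y)]$ with $y=1-\lambda+\lambda r$.

When $\lambda\ge0$ we may generate the spins by declaring each edge \emph{open} with probability $\lambda$. An open child copies its parent and a closed child is uniform. Under $P_1$ an open child has $Y_j\stackrel d=1-\lambda+\lambda R$, and a closed child has $Y_j\ge1-\lambda$ with mean $1$.

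The first lemma controls the $q-1$ wrong spins.

\begin{lemma}\label{l:swap}
(a) $P_1(\bar Z\le\delta)\le\delta$ for every $\delta>0$.

(b) $E_1[S\mid Y_1,\dots,Y_d]=\frac{q-1}q\prod_j\frac{q-Y_j}{q-1}$, and $E_1S\le1$.

(c) If $\lambda\ge0$ then $\bar Z\ge(1-\lambda)^d+d\lambda(1-\lambda)^{d-1}\ge1-\binom d2\lambda^2$.
\end{lemma}

\begin{proof}
Swapping the spins $1$ and $i$ preserves $Q$ and $\bar Z$. Averaging over $i$ gives
\[
P_1(\bar Z\le\delta)=E_Q[Z_1;\bar Z\le\delta]=E_Q[\bar Z;\bar Z\le\delta]\le\delta .
\]
Given $Y_j$, the other coordinates of $y^j$ are exchangeable with sum $q-Y_j$. This gives the identity in (b), and the bound follows from $E_1Y_j=Ey_1^2\ge1$. For (c), expand $\prod_j(1-\lambda+\lambda r^j)$ and keep the terms with at most one factor $r^j$. Their average is the probability that a Binomial$(d,\lambda)$ variable is at most $1$.
\end{proof}

\begin{corollary}\label{c:scalar}
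For $K\ge1$, with $P_1$-probability at least $1-2/K$,
\[
X'\le\frac{KZ_1}q,\qquad 1-X'\le\frac{Kq}{Z_1},\qquad \big|\log R'-\min(\log Z_1,L)\big|\le\log2K .
\]
\end{corollary}

\begin{proof}
Apply \eqref{e:rec} on the event that $\bar Z\ge1/K$ and $S\le K$.
\end{proof}

The law of $Z_1$ depends only on the law of $R$, so the recursion is now essentially one dimensional. We study it under three hypotheses, in each of which $q\to\infty$.
\begin{itemize}
\item[(H1)] $\gamma:=\log d/L\to0$ and $d\lambda=1+\eps\gamma$, with $\eps>0$ fixed.
\item[(H2)] $\log d/L\to\gamma\in(0,1)$ and $d\lambda\to c\in(0,\infty)$.
\item[(H3)] $\theta=q\lambda\neq0$ lies in a fixed compact subset of $(-1,\infty)$, and $d\psi(\theta)/q=L+z\sqrt{vL}$, where $z>0$ and $z^2=\log(L/2\pi v)+t+o(1)$, with $t$ fixed.
\end{itemize}
All error terms are uniform in $n$. Under (H1) we write $k=(d-1)/d$. We will use without comment that $\log(1/\lambda)=(1+o(1))\gamma L$, that $(1-\lambda)^d$ is at least a constant $c_0>0$, and that fixed negative powers of $q$ are $o(\gamma^2)$, because $\gamma\ge(\log2)/L$.

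\begin{lemma}\label{l:apriori}
Under (H1), $E|r_1(\infty)-1|\le16\eps\gamma$ for large $q$. The same bound holds at every finite level for the posterior based on any function of a random subset of the leaves, each included independently with probability $8\eps\gamma$.
\end{lemma}

\begin{proof}
Let $p_n$ be the probability that an open path joins the root to an observed leaf. Off this event the observation is independent of the root, so $E|r_1-1|\le2p_n$. We have $p_{n+1}=g(p_n)$, where $g(p)=1-(1-\lambda p)^d$ is increasing and concave. Since $\binom d2\lambda^2\ge\frac14$,
\[
g(p)\le p\,\big(1+\eps\gamma-p/4+O(p^2)\big)<p\qquad\text{at }p=8\eps\gamma .
\]
So $p_n\le8\eps\gamma$ for all $n$ if $p_0=8\eps\gamma$, and $\lim p_n\le8\eps\gamma$ if $p_0=1$.
\end{proof}

\begin{lemma}\label{l:poly}
Under (H2), $u'$ can be coupled with a Poisson$(c)$ variable $N$ and independent copies $u_j$ of $u$ so that $u'-\min\{1,\sum_{j\le N}(u_j-\gamma)^+\}\to0$ in probability.
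\end{lemma}

\begin{proof}
The number of open children is Poisson$(c)$ up to total variation $o(1)$. An open child has $\log Y_j=L(u_j-\gamma)^++o(L)$. The product of the $Y_j$ over closed children has mean $1$ and is at least $(1-\lambda)^d$, so its logarithm is tight. Now apply Corollary \ref{c:scalar}.
\end{proof}

Under (H3) define
\[
G(x)=\frac{\psi(\theta x)}{x\psi(\theta)},\qquad h=1-E_1G(X),\qquad \xi=zh\sqrt{L/v}.
\]
We have $G(0)=0$ and $G(1)=1$. The derivative of $G$ is $(\theta x-\log(1+\theta x))/(x^2\psi(\theta))$, which lies between two positive constants on $[0,1]$. So does $v$.

\begin{lemma}\label{l:temp}
Under (H3) the following hold.

(a) If $\xi\le z^2/2$, then $\xi'=(1+o(1))(1-\xi/z^2)^{-1}\exp\big(\xi-\frac{\xi^2}{2z^2}-\frac t2\big)+o(1)$.

(b) If $\xi>z^2/2$ and $h\le L^{-1/4}$, then $h'\ge L^{-1/8-o(1)}$.

(c) If $h>L^{-1/4}$, then $h'=1-o(1)$.
\end{lemma}

\begin{proof}
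Corollary \ref{c:scalar} with $K=L^2$ gives
\begin{equation}\label{e:sandwich}
P_1(\log Z_1\le L-3\log L)-O(1/L)\le h'\le P_1(\log Z_1\le L+3\log L)+O(1/L).
\end{equation}
By Lemma \ref{l:moments} in the Appendix, $\log Z_1$ is a sum of i.i.d.\ uniformly bounded terms, with mean $\mu$ and variance $\sigma^2$ satisfying
\[
\mu=(L+z\sqrt{vL})(1-h)+o(1),\qquad \sigma^2=vL\big(1+O(h+z/\sqrt L)\big).
\]
In case (c), $\mu\le L-\frac12L^{3/4}$ and $\sigma^2=O(L)$, so Chebyshev's inequality gives the claim.

For (a) and (b) we use the non-uniform Berry--Esseen bound \cite[Chapter V]{Petrov}. It says that the distribution function of a standardised i.i.d.\ sum differs at $x$ from the normal distribution function $\Phi$ by at most $C\beta_3\sigma^{-3}(1+|x|)^{-3}$, where $\beta_3$ is the sum of the third absolute central moments and $C$ is absolute. Here $\beta_3\sigma^{-3}=O(L^{-1/2})$.

In case (b), $(\mu-L+3\log L)/\sigma\le z/2+o(1)$. Hence $h'\ge\Phi(-z/2-o(1))-O(L^{-1/2})$, which is $L^{-1/8+o(1)}$.

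In case (a) put $s=z-\xi/z\in[z/2,z]$. Then $(\mu-L\pm3\log L)/\sigma=s+O(z^2/\sqrt L)$, and so
\[
h'=(1+o(1))\frac{e^{-s^2/2}}{s\sqrt{2\pi}}+O(L^{-1/2}z^{-3}).
\]
Multiply by $z\sqrt{L/v}$ and use $\sqrt{L/2\pi v}=e^{(z^2-t)/2+o(1)}$.
\end{proof}

\subsection{Non-reconstruction}

Throughout this subsection $n=\infty$, so $r'$ and $r$ have the same law. Each argument has two phases. The scalar recursion first shows that the posterior carries little information. One of the following inequalities then shows that it carries none.

\begin{lemma}\label{l:contract}
For $0<\tau\le1$ let $A_\tau=E_1R^\tau-1=E\av{r^{1+\tau}}-1$. This is nonnegative, and it vanishes exactly when there is non-reconstruction.

(a) If $\lambda>0$ and $\bar Z\ge\alpha>0$ always, then $\alpha^\tau A_\tau\le\exp(d\lambda^{1+\tau}A_\tau)-1$.

(b) $A_1\le2\sqrt q\,\big(\exp(d\lambda^2A_1/2)-1\big)$.

(c) If $d\psi((q-1)\lambda)<\psi(q-1)$, then there is non-reconstruction.
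\end{lemma}

\begin{proof}
The first statement is Jensen's inequality.

(a) Let $g(x)=(1+x)^{1+\tau}-1-(1+\tau)x$ for $x\ge-1$. Since $1+\lambda x\ge\lambda(1+x)$, we have $\lambda^2g''(\lambda x)\le\lambda^{1+\tau}g''(x)$. Integrating twice from $0$ gives $g(\lambda x)\le\lambda^{1+\tau}g(x)$. Hence $E_QZ_1^{1+\tau}\le(1+\lambda^{1+\tau}A_\tau)^d$. On the other hand, exchangeability and \eqref{e:rec} give
\[
E_QZ_1^{1+\tau}=E_Q\bar Z^{1+\tau}+E_Q\big[\bar Z^{1+\tau}(\av{(r')^{1+\tau}}-1)\big]\ge1+\alpha^\tau A_\tau .
\]

(b) We have $E\av{(r')^2}^{1/2}=E_Q\av{Z^2}^{1/2}\le(E_QZ_1^2)^{1/2}=(1+\lambda^2A_1)^{d/2}$. Also $w-1\le2\sqrt q(\sqrt w-1)$ for $w=\av{(r')^2}\in[1,q]$.

(c) Since $E_1\log\bar Z=E_Q[\bar Z\log\bar Z]\ge0$,
\[
E\psi(r_1-1)=E_1\log R'\le E_1\log Z_1=d\,E\psi(\lambda(r_1-1)).
\]
Let $\eta=\psi((q-1)\lambda)/\psi(q-1)$. It suffices to show that $g(x)=\eta\psi(x)-\psi(\lambda x)$ is nonnegative on $[-1,q-1]$. The function $(1+x)g''(x)=\eta-\lambda^2(1+x)/(1+\lambda x)$ is nonincreasing. It is nonnegative at $0$, because $g(0)=g'(0)=g(q-1)=0$. So for some $x_0\ge0$, $g$ is convex on $[-1,x_0]$ and concave on $[x_0,q-1]$. It is therefore nonnegative on the first interval, and then on the second.
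\end{proof}

For a function $\phi$ on $[0,1]$ put $K_\phi(x,x')=\phi(\min(1,x+x'))-\phi(x)-\phi(x')$. Call $\phi$ a \emph{test function} if it lies in $C^1[0,1]$ and vanishes near $0$. Under (H1) the recursion has the scaling limit
\begin{equation}\label{e:weak}
\int(\eps\phi-\phi')\,d\nu+\frac12\iint K_\phi\,d\nu\,d\nu=0\qquad\text{for all test functions }\phi .
\end{equation}
Lemma \ref{l:bessel} in the Appendix shows that for $\eps<\kappa$ no nonzero finite measure $\nu$ on $(0,1]$ satisfies \eqref{e:weak}.

\begin{lemma}\label{l:non1}
Under (H1) with $\eps<\kappa$, there is non-reconstruction for large $q$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:apriori}, $E|y_i-1|=O(\gamma/d)$ for every $i$, and $P_1(R>2)\le2E|r_1-1|=O(\gamma)$. Call child $j$ \emph{strong} if $Y_j>2$ and \emph{weak} otherwise. Define a measure on $[0,1]$ by
\[
m(B)=d\,P_1\big(Y_1>2,\ (\log Y_1)/L\in B\big).
\]
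Its total mass is $|m|=d\,E[y_1;y_1>2]\le2d\,E|y_1-1|=O(\gamma)$. For every $i$ we also have $E_1[|y^j_i-1|;Y_j\le2]\le2E|y_i-1|=O(\gamma/d)$. Condition on which children are strong and on their vectors. By independence, the product $W$ of the weak $y^j$ then satisfies
\begin{equation}\label{e:W}
E_1|W_i-1|\le(1+O(\gamma/d))^d-1=O(\gamma)\qquad\text{for every }i .
\end{equation}
Moreover $W_i\ge c_0$ and $\bar Z\ge c_0$.

Fix a test function $\phi$ that vanishes on $[0,\delta]$, and extend it by zero to the left. We compute $E_1\phi(u')$ according to the number of strong children.
\begin{itemize}
\item With none, $R'\le W_1/c_0$. By \eqref{e:W} and Markov's inequality the contribution is $O(q^{-\delta})$.
\item There is exactly one with probability $O(\gamma)$. Let its vector be $y$, with $y_1=q^x$. Since $\av y=1$ we have $\bar Z-1=\av{y(W-1)}$, whose absolute value has conditional mean $O(\gamma)$. As $\log R'=xL+\log W_1-\log\bar Z$, the conditional mean of $|u'-x|$ is $O(\gamma/L)=o(\gamma)$.
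\item There are exactly two with probability $O(\gamma^2)$. Let their values $Y_j$ be $q^x$ and $q^{x'}$. By Lemma \ref{l:swap}(b), $S$ has mean at most $(1+\frac\lambda{q-1})^d\le2$ given all the $Y_j$. Also $\max(c_0,Z_1/q)\le\bar Z=Z_1/q+S$. So $u'-\min(1,x+x')\to0$ in conditional probability, uniformly in $x,x'$.
\item There are three or more with probability $O(\gamma^3)$.
\end{itemize}
Since $(1-|m|/d)^{d-1}=1-k|m|+O(\gamma^2)$ and $\binom d2/d^2=k/2$, these add up to
\begin{equation}\label{e:step1}
E_1\phi(u')=\int\phi\,dm+\frac k2\iint K_\phi\,dm\,dm+o(\gamma^2).
\end{equation}

Next we express $m$ through the law of $u$. Closed children contribute $O(d\,P(y_1>q^\delta))=O(q^{-\delta}|m|)$ to $\int\phi\,dm$. For an open child $Y=1-\lambda+\lambda R$, and $\phi(\log Y/L)=\phi(\log(\lambda R)/L)+O(q^{-\delta})$. Therefore
\begin{align}
\int\phi\,dm&=(1+\eps\gamma)\,E_1\phi\big(u-(1+o(1))\gamma\big)+o(\gamma^2)\nonumber\\
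&=E_1\phi(u)+\gamma\,E_1[\eps\phi(u)-\phi'(u)]+o(\gamma^2).\label{e:step2}
\end{align}

The measures $(k/\gamma)m$ and $(k/\gamma)P_1(R>2,\,u\in\cdot)$ on $[0,1]$ have bounded mass. Take any subsequence along which both converge weakly. By \eqref{e:step2} the two limits have the same restriction $\nu$ to $(0,1]$. Add \eqref{e:step1} and \eqref{e:step2}, cancel $E_1\phi(u')=E_1\phi(u)$, and multiply by $k/\gamma^2$. The kernel $K_\phi$ is continuous and vanishes when either argument is $0$, so in the limit we obtain \eqref{e:weak}. Hence $\nu=0$.

For the second phase let $s=3\eps+3$ and $\tau=s/L$. Since every limit $\nu$ vanishes,
\[
0\le A_\tau\le\tau E_1[(R-1)^+;R\le2]+E_1[e^{su}-1;R>2]=O(\tau\gamma)+o(\gamma)=o(\gamma).
\]
Lemma \ref{l:swap}(c) gives $\bar Z\ge\frac{d+1}{2d}-o(1)$. This is at least $\lambda^{2/3}$, because $\frac{d+1}{2d}\ge d^{-2/3}+0.1$ for all $d\ge2$. If $A_\tau>0$, then Lemma \ref{l:contract}(a) with $\alpha=\lambda^{2/3}$ yields
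\[
1\le d\lambda\cdot\lambda^{\tau/3}\,(1+o(\gamma))=1+(\eps-s/3+o(1))\gamma=1-(1+o(1))\gamma .
\]
This is false for large $q$, so $A_\tau=0$.
\end{proof}

\begin{lemma}\label{l:non2}
Under (H2), if $w=0$ is the only solution of \eqref{e:rde}, then there is non-reconstruction for large $q$.
\end{lemma}

\begin{proof}
The right side of \eqref{e:rde} is weakly continuous in the law of $w$. By Lemma \ref{l:poly}, every subsequential limit of the law of $u$ is therefore a solution, so $u\to0$ in probability. Fix $s>0$ with $ce^{-s\gamma}<1$ and let $\tau=s/L$. Then $A_\tau\le E_1e^{su}-1\to0$. Apply Lemma \ref{l:contract}(a) with $\alpha=(1-\lambda)^d$. Since $\alpha^\tau\to1$ and $d\lambda^{1+\tau}\to ce^{-s\gamma}<1$, it forces $A_\tau=0$ for large $q$.
\end{proof}

\begin{lemma}\label{l:non3}
Under (H3) with $t<2$, there is non-reconstruction for large $q$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{l:temp} with $h'=h$ and $\xi'=\xi$. In case (a) we get $\xi\ge(1-o(1))e^{3\xi/4-t/2}-o(1)$. So $\xi$ is bounded, and then $\xi=e^{\xi-t/2}+o(1)$. This is impossible, since $e^{\xi-t/2}-\xi\ge1-t/2>0$. Case (b) contradicts its own assumption $h\le L^{-1/4}$.

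So case (c) holds and $h=1-o(1)$. Thus $E_1X=o(1)$ and $A_1=o(q)$. Since $d\lambda^2=O(L/q)$, Lemma \ref{l:contract}(b) gives
\[
A_1\le\sqrt q\,d\lambda^2A_1\,e^{d\lambda^2A_1/2}\le q^{-1/2+o(1)}A_1 .
\]
Hence $A_1=0$.
\end{proof}

\subsection{Reconstruction}

In each regime we find a lower bound on the law of $R$ that passes from level $n$ to level $n+1$. It is enough to keep $P_1(R\ge2)$ bounded away from zero as $n\to\infty$, since $P(r_1\ge2)\le\frac12P_1(R\ge2)$.

\begin{lemma}\label{l:rec1}
Under (H1) with $\eps>\kappa$, there is reconstruction for large $q$.
\end{lemma}

\begin{proof}
Lemma \ref{l:bessel}(c) provides $\ell<1$ and a measure $\nu$ on $[0,\ell]$, with mass $|\nu|<2\eps$, continuous density $f$ and tail $T(x)=\nu(x,\infty)$, such that
\begin{equation}\label{e:strict}
\Gamma_\nu(x):=(\eps-|\nu|)T(x)+\tfrac12(\nu*\nu)(x,\infty)>f(x)>0\qquad(0\le x\le\ell).
\end{equation}

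We discard some information. Observe each leaf independently with probability $8\eps\gamma$, and record only whether its spin is $1$. In this proof $r$ denotes the posterior for this observation. The recursion \eqref{e:rec} still holds, and now $r_2=\dots=r_q$. So $S=\frac{q-1}q\prod_j\frac{q-Y_j}{q-1}\le1+O(1/q)$. Hence for $x\le\ell$,
\begin{equation}\label{e:suff}
R'\ge q^x\quad\text{whenever}\quad\log Z_1\ge xL+Cq^{\ell-1},
\end{equation}
where $C$ is a constant. We prove by induction on $n$ that
\begin{equation}\label{e:ind}
P_1(R\ge q^x)\ge(\gamma/k)\,T(x)\qquad(0\le x\le\ell).
\end{equation}
At $n=0$ this holds because $P_1(R=q)=8\eps\gamma$.

Assume \eqref{e:ind}. By a quantile coupling we may attach labels $w_j\in[0,\ell]$ to some of the open children, independently for different children, with two properties. Each child gets a label in $dw$ with probability $\lambda(\gamma/k)\nu(dw)$, and a labelled child has $Y_j\ge\lambda q^{w_j}$. Let $\Xi=L^{-1}\sum(\log Y_j)^-$, the sum being over unlabelled children. By Lemma \ref{l:apriori},
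\[
E_1(\log Y_j)^-=E[y_1(\log y_1)^-]\le E|y_1-1|=O(\gamma/d).
\]
So $\Xi$ has conditional mean $O(\gamma/L)=o(\gamma)$, given the set of labelled children and their labels. By \eqref{e:suff}, $R'\ge q^x$ whenever
\[
\sum_{j\text{ labelled}}\big(w_j-(1+o(1))\gamma\big)\ge x+\Xi+o(\gamma).
\]
Given the set of labelled children, $\Xi$ is independent of the labels. Since $T$ is Lipschitz and $f$ is continuous on $[0,\ell]$, the event that exactly one child is labelled contributes to $P_1(R'\ge q^x)$ at least
\[
d\lambda\,\frac\gamma k\Big(1-\frac{\lambda\gamma|\nu|}k\Big)^{d-1}\big[T(x)-\gamma f(x)-o(\gamma)\big]
=\frac\gamma k\Big[T(x)+\gamma\big((\eps-|\nu|)T(x)-f(x)\big)-o(\gamma)\Big].
\]
Since $\nu*\nu$ has a bounded density, the event that exactly two are labelled contributes at least $\frac{\gamma^2}{2k}[(\nu*\nu)(x,\infty)-o(1)]$. Both estimates are uniform in $x\in[0,\ell]$. Thus
\[
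P_1(R'\ge q^x)\ge\frac\gamma k\Big[T(x)+\gamma\big(\Gamma_\nu(x)-f(x)-o(1)\big)\Big].
\]
By \eqref{e:strict} and compactness, this proves \eqref{e:ind} at the next level when $q$ is large. Taking $x=\ell/2$ gives reconstruction from the reduced observation, and hence from $\sigma(n)$.
\end{proof}

\begin{lemma}\label{l:rec2}
Under (H2) with $\gamma<\gamma^*(c)$, there is reconstruction for large $q$.
\end{lemma}

\begin{proof}
Let $w$ be a nonzero solution of \eqref{e:rde} for some parameter $\gamma+\delta$ with $\delta>0$. Then $p=P(w>\gamma+\delta)$ is positive. Fix $s$ so large that $e^{-s\delta/2}(e^c-1)\le\frac12$ and $e^{s\gamma/2}-1\ge2/p$. We show that at every level $u$ can be coupled with $w$ so that
\begin{equation}\label{e:deficit}
Ee^{sD}\le2,\qquad\text{where }D=(w-u-\delta)^+ .
\end{equation}
At level $0$ we have $u=1$ and $D=0$.

Given such a coupling, take independent copies $(u_j,w_j)$. Construct $u'$ by Lemma \ref{l:poly}, and let $w'=\min\{1,\sum_{j\le N}(w_j-\gamma-\delta)^+\}$, which has the law of $w$. Note that $(w_j-\gamma-\delta)^+-(u_j-\gamma)^+\le D_j$. So $D'\le(\sum_{j\le N}D_j-\delta/2)^+$ outside an event of probability $o(1)$, and $D'\le1$ always. For $x\ge0$ we have $e^{s(x-\delta/2)^+}-1\le e^{-s\delta/2}(e^{sx}-1)$. Hence
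\[
Ee^{sD'}-1\le e^{-s\delta/2}\big(\exp(c(Ee^{sD}-1))-1\big)+o(1)\le\tfrac12+o(1),
\]
which completes the induction.

By \eqref{e:deficit} and Markov's inequality, $P(D\ge\gamma/2)\le p/2$. So $P_1(u>\gamma/2)\ge p/2$ at every level.
\end{proof}

\begin{lemma}\label{l:rec3}
There is reconstruction for large $q$ in each of the following cases.

(a) $|\lambda|\le q^{-1+o(1)}$ and $d\psi((q-1)\lambda)\ge(1+3\delta)qL$, with $\delta>0$ fixed.

(b) (H3) holds with $t>2$.
\end{lemma}

\begin{proof}
(a) We show that for a small fixed $\eta>0$ the bound $P_1(X\ge1-\eta)\ge1-\eta$, which holds at level $0$, is preserved. It implies $P(r_1\ge(1-\eta)q)\ge(1-\eta)/q$. So the mean of $\log Z_1$ is
\[
\mu=d\,E\psi(\lambda(r_1-1))\ge\frac dq(1-\eta)\,\psi\big(\lambda((1-\eta)q-1)\big)\ge(1+2\delta)L .
\]
The last step holds for small $\eta$, because $\psi(sx)/\psi(x)\to1$ as $s\uparrow1$, uniformly over $x\ge-1$ with $x\neq0$. There is an absolute constant $C$ with $y\log^2y\le C\log(2+y)\,\psi(y-1)$ for all $y\ge0$. Since $y_1\le1+q|\lambda|\le q^{o(1)}$, the variance of $\log Z_1$ is $o(L\mu)$. By Chebyshev's inequality, $\log Z_1\ge(1+\delta)L$ with probability $1-o(1)$. Corollary \ref{c:scalar} then shows that $X'\to1$ in probability.

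(b) At level $0$ we have $\xi=0$. If $\xi\le1$, then Lemma \ref{l:temp}(a) gives $\xi'\le e^{1-t/2}+o(1)\le1$. So $h=o(1)$, and hence $E_1X=1-o(1)$, uniformly over all levels.
\end{proof}

\subsection{Main Theorems}

\begin{proof} (Theorems \ref{t:small}, \ref{t:poly} and \ref{t:large})
Theorem \ref{t:small} follows from Lemmas \ref{l:non1} and \ref{l:rec1} and monotonicity in $\lambda$. Theorem \ref{t:poly} is Lemmas \ref{l:non2} and \ref{l:rec2}. Theorem \ref{t:large}(a) follows from Lemmas \ref{l:contract}(c) and \ref{l:rec3}(a), as $\psi(q-1)\sim qL$. For Theorem \ref{t:large}(b), each fixed $t$ is realised in (H3) by an integer $d$, because $\psi(\theta)/q=O(1/q)$. The result then follows from Lemmas \ref{l:non3} and \ref{l:rec3}(b) and monotonicity in $d$.
\end{proof}

\subsection*{Remarks}

The three regimes share one mechanism. The evidence $\log R$ for the true spin adds up over children and is capped at $\log q$. When $d\lambda$ is bounded, it also loses $\log(1/\lambda)$ along each open edge. For small degree, a surviving line must merge with another within about $\log q/\log d$ generations, and \eqref{e:weak} balances these mergers against the loss. At fixed temperature the evidence is a sum of about $\log q$ bounded contributions. There the constant $2$ appears because $\xi=e^{\xi-t/2}$ has a solution exactly when $t\ge2$.

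\appendix
\section{Appendix}

We first compute the moments used in Lemma \ref{l:temp}.

\begin{lemma}\label{l:moments}
Under (H3), $|\log Y_j|=O(1)$. With $D=d\psi(\theta)/q$,
\[
E_1\log Z_1=D(1-h)+o(1),\qquad \mathrm{Var}_1(\log Z_1)=D(v+O(h))+o(1).
\]
\end{lemma}

\begin{proof}
We have $y_1=1+\theta(X-1/q)$, where $X=r_1/q$. This stays in a compact subset of $(0,\infty)$, which gives the first claim. Let $F(x)$ be either $\psi(\theta x)$ or $(1+\theta x)\log^2(1+\theta x)$. In both cases $F(0)=F'(0)=0$ and $F''=O(\theta^2)$ on $[-1/q,1]$. Since $EX=1/q$ and $d\theta^2=O(qL)$,
\[
d\,EF(X-1/q)=d\,EF(X)+O(d\theta^2/q^2)=D\,E_1\Big[\frac{F(X)}{X\psi(\theta)}\Big]+o(1).
\]
For the first choice of $F$ the left side is $d\,E_1\log Y_j$, and the bracket is $G(X)$. For the second the left side is $d\,E_1\log^2Y_j$. The bracket is then a uniformly Lipschitz function of $X$ that equals $v$ at $X=1$, and $E_1(1-X)=O(h)$. Finally $d(E_1\log Y_j)^2=O(L^2/d)=o(1)$.
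\end{proof}

It remains to solve the limiting equation \eqref{e:weak}. Recall the notation $T$ and $\Gamma_\nu$ from \eqref{e:strict}.

\begin{lemma}\label{l:bessel}
(a) $2\le\kappa<3$.

(b) If $\eps>0$ and a nonzero finite measure $\nu$ on $(0,1]$ satisfies \eqref{e:weak}, then $\eps\ge\kappa$.

(c) If $\eps>\kappa$, then there are $\ell<1$ and a measure $\nu$ on $[0,\ell]$, with $|\nu|<2\eps$ and a continuous density $f$, that satisfy \eqref{e:strict}.
\end{lemma}

\begin{proof}
(a) Since $|J_1(x)|\le x/2$, we have $f_b(s)\le\frac12(1-b^2)e^{bs}$. So $\int_0^xf_b=1+b$ forces $x\ge b^{-1}\log\frac{1+b}{1-b}\ge2$, where the middle term is read as $2$ at $b=0$. On $[0,3]$ the alternating series for $J_1$ gives $f_0(s)\ge\frac12(1-\frac{s^2}8+\frac{s^4}{192}-\frac{s^6}{9216})$. Hence $\int_0^3f_0>1.04$, and $\kappa<3$.

For (b) and (c), write $f*f(x)=\int_0^xf(s)f(x-s)\,ds$. The Laplace transform of $\omega J_1(\omega s)/s$ is $F(p)=\sqrt{p^2+\omega^2}-p$, which satisfies $pF-\omega^2/2=-F^2/2$. Taking $\omega^2=1-b^2$ and multiplying the function by $e^{bs}$ shows that
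\begin{equation}\label{e:ode}
f_b'=bf_b-\tfrac12f_b*f_b,\qquad f_b(0)=\tfrac12(1-b^2).
\end{equation}
By Gronwall's inequality, an equation of this form has at most one solution with a given initial value. Also, if $\nu$ is supported on $[0,\ell]$ and has a continuous density $f$ there, then on $[0,\ell]$
\begin{equation}\label{e:Gamma}
\Gamma_\nu'=(|\nu|-\eps)f-\tfrac12f*f,\qquad \Gamma_\nu(0)=\eps|\nu|-\tfrac12|\nu|^2 .
\end{equation}

(b) Let $g$ be continuous on $[0,1]$ and vanish near $0$, and take $\phi(x)=\int_0^xg$ in \eqref{e:weak}. By Fubini's theorem, $\int g\,d\nu=\int_0^1g(x)\Gamma_\nu(x)\,dx$. So $\nu$ has the bounded density $f=\Gamma_\nu$, which is then continuous. By \eqref{e:Gamma},
\[
f'=(|\nu|-\eps)f-\tfrac12f*f,\qquad f(0)=\eps|\nu|-\tfrac12|\nu|^2 .
\]
If $f(0)=0$ then $f=0$ by uniqueness. So $f(0)>0$, and $|\nu|=\eps(1+b)$ for some $|b|<1$. Comparison with \eqref{e:ode} gives $f(x)=\eps^2f_b(\eps x)$. The identity $\int_0^1f=|\nu|$ now reads $\int_0^\eps f_b=1+b$, so $\eps\ge\kappa$.

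(c) Choose $|b|<1$ and $x_0<\min(\eps,3)$ with $\int_0^{x_0}f_b=1+b$, and choose $\eps_1\in(x_0,\eps)$. Let $\ell=x_0/\eps_1<1$, and let $\nu$ have density $f(x)=\eps\eps_1f_b(\eps_1x)$ on $[0,\ell]$. This density is positive because $J_1>0$ on $(0,3]$, and $|\nu|=\eps(1+b)<2\eps$. By \eqref{e:ode} and \eqref{e:Gamma}, the functions $\Gamma_\nu(x)$ and $\eps^2f_b(\eps_1x)$ have the same value at $0$ and the same derivative. Hence $\Gamma_\nu=(\eps/\eps_1)f>f$ on $[0,\ell]$.
\end{proof}

\end{document}
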